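\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{pro}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newtheorem{exa}{Example}
\newcommand{\e}{\varepsilon}
\newcommand{\de}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\du}[1]{\frac{\delta #1}{\delta u}}
\newcommand{\eu}{\mathcal{E}}
\newcommand{\hh}{\tilde h}

\title{The variational string equation along undeformed characteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Masoero and Raimondo: for small dispersion, a solution of a Hamiltonian perturbation of a scalar conservation law satisfies the variational string equation up to the order at which the underlying functional is conserved. The error is bounded pointwise on the straight characteristics of the unperturbed equation, without energy estimates or deformed characteristics. The same bound lowers the number of derivatives required of the solution. We also derive their quasi-triviality theorem for KdV directly, by a change of the time variable.
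\end{abstract}

\section*{Introduction}
We consider the Cauchy problem for the scalar conservation law
\begin{equation}\label{hopf}
v_t=a(v)\,v_x,\qquad v(x,0)=\varphi(x).
\end{equation}
A classical solution is constant on the characteristic lines. On the lines issuing from an interval where $\varphi$ is strictly monotone, it is therefore determined by
\begin{equation}\label{hodo}
x+t\,a(v)=g'(v),\qquad\text{where}\quad g'(\varphi(x))=x.
\end{equation}
For Hamiltonian perturbations of \eqref{hopf}, such as the KdV equation $u_t=uu_x+\e^2u_{xxx}$, the role of \eqref{hodo} is taken by an ordinary differential equation in $x$. For KdV, at the first nontrivial order, this is
\begin{equation}\label{kdvstring}
x+t\,u=g'+\e^2\left(g'''u_{xx}+\frac12\,g^{(4)}u_x^2+\frac12\Big(\frac1{g''}\Big)''\right),
\end{equation}
with $g$ and its derivatives evaluated at $u$.

Relations of this type were used by Dubrovin \cite{du06} in his study of universality at the gradient catastrophe. Masoero and Raimondo \cite{mr12} adapted them to $\e$-independent initial data and wrote them as the critical point equation $\delta S/\delta u=0$ of an almost conserved functional, the \emph{variational string equation}. Their main result \cite[Theorem 2]{mr12} says that, if $S$ is conserved up to $O(\e^{2N+2})$ and the solution is regular as $\e\to0$, then the error
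$$\sigma:=\du{S}\Big|_{u=u(x,t,\e)}$$
is itself $O(\e^{2N+2})$.

The proof in \cite{mr12}, the only one we know of, starts from a linear equation for $\sigma$ and estimates the $L^2$ norm of $\sigma$ on a moving interval. To cancel the unknown boundary terms, the endpoints follow $\e$-dependent deformations of the characteristics. One has to show that these curves stay in the domain, remain ordered and enclose any given compact set, and then to pass from the $L^2$ norm to pointwise information.

We show that these steps can all be omitted. The linear equation has the form
$$\sigma_t-a(v)\,\sigma_x=\e^2\,(x\text{-derivatives of }\sigma)+O(\e^{2N+2}),$$
and its left hand side is the derivative of $\sigma$ along a straight line. A bound $\sigma=O(\e^{2k})$ is a statement about Taylor coefficients in $\e$, so it passes to the $x$-derivatives of $\sigma$. One integration along the line then gives $\sigma=O(\e^{2k+2})$. No boundary values occur. We keep from \cite{mr12} the linear equation and the induction on Taylor coefficients. Integrating order by order along the rays of the limit equation is the classical device of geometric optics \cite{lax57}.

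Section \ref{sec:setting} fixes the setting, and Section \ref{sec:validity} contains the complete proof, which uses only calculus. Section \ref{sec:approx} contains two complements. We first weaken the regularity hypothesis. We then reprove the other result on solutions in \cite{mr12}, that the perturbative corrections for KdV are rational in $t$ and in the derivatives of $v$. This last argument does not need a string equation, and applies to every Hamiltonian perturbation.

\section{Hamiltonian perturbations and the string equation}\label{sec:setting}
In this section we recall the objects of \cite{du06,mr12} which enter the statement.

\subsection{The perturbed equation}
By a \emph{differential function} we mean a polynomial in $\e^2,u_x,u_{xx},\dots$ whose coefficients are smooth functions of $x,t,u$. Its order is that of the highest derivative it contains, and $F[u]$ is its value on a function $u$. We write $D$ for the total $x$-derivative, and
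$$F_*=\sum_{i\ge0}\frac{\de F}{\de u^{(i)}}\,D^i,\qquad
\eu(F)=\sum_{i\ge0}(-D)^i\frac{\de F}{\de u^{(i)}}$$
for the linearization and the Euler--Lagrange expression of $F$. The latter is the variational derivative of the formal functional $\int F\,dx$.

Let $H$ be a local functional, not depending explicitly on $x$ and $t$, with
$$\hh:=\du{H}=h'(u)+\e^2P,\qquad h''=a,$$
for some differential function $P$. The perturbed Cauchy problem is
\begin{equation}\label{pde}
u_t=D\hh=a(u)\,u_x+\e^2DP,\qquad u(x,0,\e)=\varphi(x),
\end{equation}
and we denote by $p\ge1$ the order of the equation.

\subsection{The string equation}
Fix an open interval $I$ on which $\varphi$ is strictly monotone, and define $g'$ on $\varphi(I)$ by \eqref{hodo}. Let $S$ be a formal functional whose density is a differential function defined for $u\in\varphi(I)$. Put $s=\delta S/\delta u$, and let $n$ be the order of $s$. We call $s=0$ a \emph{variational string equation} of order $2N$, $N\geq1$, if
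\begin{subequations}\label{st}
\begin{align}
&\de_ts+\eu\big(s\,D\hh\big)=\e^{2N+2}\,r,\label{sta}\\
&s_{|\e=0}=\frac{x+t\,a(u)-g'(u)}{c(u)},\label{stb}\\
&s[\varphi]_{|t=0}=O(\e^{2N+2})\quad\text{locally uniformly on }I.\label{stc}
\end{align}
\end{subequations}
Here $r$ is a differential function, $c$ is smooth and nowhere zero on $\varphi(I)$, and $\de_t$ acts on the explicit dependence on $t$.

As in \cite[Theorem 2]{mr12}, a functional satisfying \eqref{st} is part of the data. Such functionals are constructed in \cite[Section 2]{mr12}, and \eqref{kdvstring} is an example with $N=1$.

\section{Validity of the string equation}\label{sec:validity}
We derive the equation for the error, describe its domain, and prove the theorem.

\subsection{The linear equation for the error}
The following equation is due to Lax \cite{lax75} for exactly conserved quantities, and to \cite{mr12} in general. It rests on an identity of Gel'fand and Dikii \cite{gd76}, whose short proof we include.

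\begin{lem}\label{lem:linear}
Condition \eqref{sta} is equivalent to
\begin{equation}\label{jet}
\de_ts+s_*(D\hh)=\hh_*(Ds)+\e^{2N+2}r.
\end{equation}
Hence, if $u$ solves \eqref{pde} and has $n+p$ continuous $x$-derivatives, then $\sigma=s[u]$ satisfies
\begin{equation}\label{linear}
\sigma_t=a(u)\,\sigma_x+\e^2P_*\sigma_x+\e^{2N+2}\,r[u].
\end{equation}
\end{lem}
\begin{proof}
If $F$ is a variational derivative and $\psi,\chi$ are test functions, then $\int\chi\,F_*\psi\,dx$ is a second variation, so it is symmetric in $\psi$ and $\chi$. Thus $s_*$ and $\hh_*$ are formally self-adjoint. For every smooth $u$ and every test function $\psi$ we get
$$\int\psi\,\eu(s\,D\hh)\,dx=\int\Big((s_*\psi)\,D\hh+s\,D(\hh_*\psi)\Big)dx
=\int\psi\,\Big(s_*(D\hh)-\hh_*(Ds)\Big)dx,$$
which proves the first claim. On a solution, the left hand side of \eqref{jet} equals $\sigma_t$ by the chain rule, and $\hh_*=a(u)+\e^2P_*$.
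\end{proof}

The operator $P_*\de_x$ has order $p$, and by \eqref{jet} the order of $r$ is at most $n+p$. So the terms of \eqref{linear} involve the derivatives of $u$ up to order
$$L=n+p.$$

\subsection{The domain}\label{sub:domain}
Fix $T>0$ and let
$$\ell_y(t)=y-t\,a(\varphi(y)),\qquad \Lambda=\big\{(\ell_y(t),t)\,:\,y\in I,\ 0\le t\le T\big\}$$
be the characteristic lines issuing from $I$ and the region they fill. We consider a classical solution $u$ of \eqref{pde}, with values in $\varphi(I)$, on a relatively open set $W\subset\R\times[0,T]\times\R$ whose section at $\e=0$ is $\Lambda$.

\begin{rem}
In \cite{mr12}, $W$ is the part with $0\le t\le T$ of a connected component $\Omega^c$ of $\{u\in\varphi(I)\}$, and its section at $\e=0$ is identified there with $\Lambda$. This identification is needed for the statement. Indeed, by \eqref{stb}, if $\sigma(x,t,0)=0$ then $x=\ell_y(t)$ with $y=g'(u)\in I$.
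\end{rem}

The function $v=u_{|\e=0}$ solves \eqref{hopf} on $\Lambda$, so $v=\varphi(y)$ on the line $\ell_y$. In particular $y=x+t\,a(v)$ is continuous on $\Lambda$. We call \emph{box} a subset of $W$ of the form
$$\big\{(\ell_y(t),t,\e)\,:\,y_1\le y\le y_2,\ 0\le t\le T,\ |\e|\le\e_0\big\},\qquad [y_1,y_2]\subset I,\quad \e_0>0,$$
and we write $w=O(\e^m)$ if $|w|\le C|\e|^m$ on each box, with $C$ depending on the box. Every point of $\Lambda\times\{0\}$ has a box as a neighbourhood in $W$, and the bound is automatic for continuous $w$ away from $\e=0$. Thus, for $w$ continuous on $W$, the bound holds on every compact subset of $W$.

\subsection{The theorem and its proof}
\begin{thm}[Masoero--Raimondo]\label{thm:main}
Assume \eqref{st}, and let the derivatives $\de_x^j\de_\e^mu$ exist and be continuous on $W$ for $j\le L$ and $m\le2N$.\footnote{In \cite{mr12} only even $m$ are listed. This is the same condition, as one sees by applying the formula $\lambda\,w_\e(\e)=w(\e+\lambda)-w(\e)-\int_0^\lambda(\lambda-\tau)\,w_{\e\e}(\e+\tau)\,d\tau$, with a small fixed $\lambda$, to the even derivatives.} Then
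$$\sigma=O(\e^{2N+2})$$
uniformly on compact subsets of $W$. In particular, $\de_\e^m\sigma_{|\e=0}=0$ on $\Lambda$ for all $m\le2N$.
\end{thm}

The proof consists of two applications of the following estimate.

\begin{lem}\label{lem:transport}
Let $M,q\ge0$ be integers. Let $w$ be of class $C^1$ in $(x,t)$, with $\de_x^j\de_\e^mw$ continuous for $j\le q$ and $m\le2M$. Suppose that $w_{|t=0}=O(\e^{2M+2})$ and that, on each box,
\begin{equation}\label{ineq}
|w_t-a(v)\,w_x|\le C\Big(|w|+\e^2\sum_{j\le q}|\de_x^jw|+\e^{2M+2}\Big).
\end{equation}
Then $w=O(\e^{2M+2})$, and $\de_x^jw=O(\e^{2M})$ for $j\le q$.
\end{lem}
\begin{proof}
By continuity, $w=O(1)$. Suppose that $w=O(\e^{2k})$ for some $0\le k\le M$. Then $\de_\e^mw_{|\e=0}$ vanishes identically on $\Lambda$ for $m<2k$, and so do its $x$-derivatives. By Taylor's formula,
$$\de_x^jw=O(\e^{2k}),\qquad j\le q.$$
Now fix a box. On each of its lines $t\mapsto(\ell_y(t),t,\e)$ we have $\dot w=w_t-a(v)w_x$, hence
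$$|\dot w|\le C|w|+C'\e^{2k+2},\qquad |w_{|t=0}|\le C'\e^{2k+2},$$
with $C,C'$ independent of $y$ and $\e$. Integrating, $|w|\le C'(1+T)\,e^{CT}\e^{2k+2}$. This is the induction step, and the step $k=M$ gives both claims.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The difference $w=u-v$ vanishes at $t=0$ and satisfies
$$w_t-a(v)\,w_x=\big(a(u)-a(v)\big)u_x+\e^2DP[u].$$
On a box, the right hand side is bounded by $C(|w|+\e^2)$. Lemma \ref{lem:transport} with $M=q=0$ gives $u-v=O(\e^2)$.

Next, \eqref{linear} can be written as
$$\sigma_t-a(v)\,\sigma_x=\big(a(u)-a(v)\big)\sigma_x+\e^2P_*\sigma_x+\e^{2N+2}\,r[u].$$
Here $a(u)-a(v)=O(\e^2)$, while $r[u]$ and the coefficients of $P_*$ are bounded on boxes. So $\sigma$ satisfies \eqref{ineq} with $M=N$ and $q=p$. It has the required derivatives because $L=n+p$, and $\sigma_{|t=0}=O(\e^{2N+2})$ by \eqref{stc}. Lemma \ref{lem:transport} gives $\sigma=O(\e^{2N+2})$, and the vanishing of the $\e$-derivatives follows.
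\end{proof}

\begin{rem}
The proof differentiates the coefficients of $s$ at most $p+2N$ times. It therefore applies unchanged when $g$ has only finitely many derivatives, provided there are enough of them, as happens for initial data in a Sobolev space of high index.
\end{rem}

\section{Approximate solutions and quasi-triviality}\label{sec:approx}
The results of this section are not needed for Theorem \ref{thm:main}. From now on $\varphi$ is smooth. On $I$ this is automatic when $g$ is smooth, since $g''(\varphi)\,\varphi'=1$.

\subsection{The transport equations}
Put
$$b(y)=a'(\varphi(y))\,\varphi'(y),\qquad J=\de_y\ell_y(t)=1-t\,b(y).$$
Differentiating $y=x+t\,a(v)$ with respect to $y$ gives
\begin{equation}\label{kappa}
J^{-1}=\kappa:=1+t\,a'(v)\,v_x.
\end{equation}
Thus $(y,t)$ are smooth coordinates on $\Lambda$, and $\de_x=J^{-1}\de_y$. If $\varphi$ and $\varphi'$ are bounded, the same is true on $\R\times[0,t_c)$ without any monotonicity, where $t_c=\sup\{t:\inf_yJ>0\}$ is the critical time.

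Substituting the series $\sum_{k\geq0}\e^{2k}v^k$, with $v^0=v$, into \eqref{pde} gives the transport equations
\begin{equation}\label{transport}
v^k_t=\de_x\big(a(v)\,v^k+F_k\big),\qquad v^k_{|t=0}=0,\qquad k\ge1,
\end{equation}
where $F_k$ depends only on $v^0,\dots,v^{k-1}$ and their $x$-derivatives. Along a characteristic we have $\dot J=-J\,\de_xa(v)$, so \eqref{transport} becomes $\frac{d}{dt}(Jv^k)=\de_yF_k$. Its unique solution is the smooth function
\begin{equation}\label{quad}
v^k=\de_x\int_0^tF_k(y,\tau)\,d\tau,
\end{equation}
the integral being taken at fixed $y$. Comparing $u$ with a partial sum of the series improves Theorem \ref{thm:main}.

\begin{pro}\label{pro:fewer}
Theorem \ref{thm:main} holds with $L=\max(n,p)$.
\end{pro}
\begin{proof}
Let $U=\sum_{k\le N}\e^{2k}v^k$. The claim is local near $\Lambda\times\{0\}$, so we may shrink $W$ until $U$ is defined on it with values in $\varphi(I)$. By \eqref{transport}, the residual $\rho=U_t-D\hh[U]$ is $\e^{2N+2}$ times a smooth function. By \eqref{jet}, $s[U]$ satisfies \eqref{linear}, with $U$ in place of $u$ and with the additional term $s_*\rho=O(\e^{2N+2})$. Since $U-v=O(\e^2)$, Lemma \ref{lem:transport} gives $s[U]=O(\e^{2N+2})$.

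The difference $w=u-U$ vanishes at $t=0$, and
$$w_t-a(v)\,w_x=\big(a(u)-a(U)\big)u_x+\big(a(U)-a(v)\big)w_x+\e^2\big(DP[u]-DP[U]\big)-\rho.$$
By the mean value theorem, \eqref{ineq} holds with $M=N$ and $q=L$. Hence $w=O(\e^{2N+2})$ and $\de_x^jw=O(\e^{2N})$ for $j\le L$. By \eqref{stb}, derivatives of $u$ enter $s$ only with a factor $\e^2$, so
$$\big|s[u]-s[U]\big|\le C\Big(|w|+\e^2\sum_{j\le n}|\de_x^jw|\Big)=O(\e^{2N+2}).\qedhere$$
\end{proof}

\begin{exa}
For the fourth order string equation of KdV we have $n=4$ and $p=3$. In \cite[Section 5]{mr12} this case is treated with $L=6$, counting the derivatives in the coefficients and the forcing term of \eqref{linear}. Proposition \ref{pro:fewer} shows that $L=4$ is enough.
\end{exa}

\subsection{Rationality of the corrections}
We now use the standard grading of \cite{du06,mr12}: the coefficient of $\e^{2l}$ in $\hh$ is homogeneous of degree $2l$, where $\deg u^{(j)}=j$.

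Liu and Zhang \cite{lz06} obtained transformations from solutions of \eqref{hopf} to formal solutions of \eqref{pde} by quadratures in hodograph variables. Their formulae are singular at $v_x=0$ and do not preserve the initial data. Dubrovin, Grava and Klein \cite{dgk11} restored the initial data at order $\e^2$, and \cite[Theorem 4]{mr12} treats KdV at all orders by means of the string equation. Here we evaluate \eqref{quad} directly.

\begin{thm}\label{thm:rational}
For every graded Hamiltonian perturbation and every $k\geq1$, the correction $v^k$ is a polynomial in $t,\ \kappa^{-1},\ v_x,\ v_{xx},\dots$. Its coefficients are smooth functions of $v$ which do not depend on $\varphi$. For KdV they are constants.
\end{thm}
\begin{proof}
Take $\theta=t/J$ as a new time variable. In the coordinates $(y,t)$,
$$J^{-1}=1+b\,\theta,\qquad \de_y\theta=b'\theta^2,\qquad \de_yJ^{-1}=b'\theta\,J^{-1},\qquad \dot\theta=J^{-2}.$$
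Let $\mathcal R$ be the ring of polynomials in $\theta,\varphi'(y),\varphi''(y),\dots$ whose coefficients are smooth functions of $\varphi(y)$. The first three identities show that $J^{-1}\in\mathcal R$ and that $\de_x=J^{-1}\de_y$ maps $J^{-m}\mathcal R$ into $J^{-m-1}\mathcal R$.

We have $v^0\in\mathcal R$. Suppose that $v^i\in J^{-1}\mathcal R$ for $1\le i<k$. Each term of $F_k$ is a function of $v$ times a product of factors $\de_x^jv^i$ with $i<k$. A term coming from $h'$ has at least two factors with $i\ge1$. A term coming from $P$ contains at least two $x$-derivatives, by the grading. In both cases the term lies in $J^{-2}\mathcal R$. So $F_k=J^{-2}Q$ with $Q\in\mathcal R$, and the fourth identity turns \eqref{quad} into
$$v^k=\de_x\int_0^\theta Q\,d\theta\ \in\ J^{-1}\mathcal R.$$
This completes the induction, whose steps are the same for every $\varphi$. By \eqref{kappa}, it only remains to substitute
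$$\varphi(y)=v,\qquad\theta=t\,\kappa,\qquad\varphi^{(j)}(y)=(\kappa^{-1}\de_x)^jv.$$
For KdV, $b=\varphi'$ and $F_k=v^{k-1}_{xx}+\frac12\sum_{0<i<k}v^iv^{k-i}$, so $\varphi$ never appears undifferentiated.
\end{proof}

\begin{exa}
For KdV, $F_1=v_{xx}=J^{-2}\varphi''(1+\varphi'\theta)$. Hence
$$v^1=\de_x\Big(\varphi''\theta+\frac12\varphi'\varphi''\theta^2\Big)=\de_x\left(\frac{t\,(2+t\,v_x)\,v_{xx}}{2\,(1+t\,v_x)^2}\right),$$
in agreement with the formula of \cite{mr13}.
\end{exa}

To pass from the formal series to the true solution of KdV we quote, as is done in \cite{mr12}, the following result \cite[Theorem 8]{mr13}. Let $\varphi\in\bigcap_mH^m(\R)$ and $T<t_c$. Then the solution of $u_t=uu_x+\eta\,u_{xxx}$ with datum $\varphi$ is a smooth function of $\eta\in\R$ with values in $C([0,T],H^m)\cap C^1([0,T],H^{m-3})$, for every $m\geq3$.

\begin{cor}[{\cite[Theorem 4]{mr12}}]
For $\varphi\in\bigcap_mH^m(\R)$, the solution of KdV has an asymptotic expansion $u\sim\sum_k\e^{2k}v^k$ on $\R\times[0,t_c)$. Each $v^k$ is a rational function of $t$, $v$ and finitely many $x$-derivatives of $v$, and this function does not depend on $\varphi$.
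\end{cor}
\begin{proof}
Apply Taylor's formula in $\eta=\e^2$. The coefficients solve \eqref{transport}, so they are given by \eqref{quad}, and Theorem \ref{thm:rational} applies.
\end{proof}

\section*{Conclusions}
The validity of the variational string equation follows from the symmetry of the second variation and from one estimate on the straight characteristics of the limit equation. Integration along the same lines gives the perturbative corrections and shows that their only denominator is a power of $1+t\,a'(v)\,v_x$, so that the critical points of $v$ need no separate treatment.

Like the theorem it proves, the argument requires the derivatives of $u$ to stay bounded as $\e\to0$. It gives no information at the gradient catastrophe, which is the subject of the universality conjecture of \cite{du06}.

\end{document}
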